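\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{THM}{Theorem}[section]
\newtheorem{COR}[THM]{Corollary}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PRP}[THM]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Two walkers against the same tide:\\
A short proof of monotonicity of the speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short coupling proof of Holmes' theorem that the speed of excited
random walk with an opposing drift is continuous in its parameters for
$d\ge 6$, and strictly increasing in the excitement for $d\ge 12$. The proof
needs no expansion, change of measure or numerical estimate, and gives
monotonicity for $d\ge 9$. One published bound on a Green's function extends
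this to all $d\ge 6$.
\end{abstract}

\section{Introduction}
\label{sec-intro}
An {\it excited random walk with drift} (ERWD) on $\Z^d$ is pushed to the
right with strength $\beta/d$ when it leaves a site for the first time, and to
the left with strength $\mu/d$ at every later departure. The case $\mu=0$ is
the excited random walk of Benjamini and Wilson \cite{BW03}. Raising $\beta$
strengthens the push at new sites, but it also changes how often new sites are
found, so its effect on the speed is not obvious.

Van der Hofstad and Holmes \cite{HH10} used their lace expansion \cite{HH07}
to show that the speed increases with $\beta$ when $\mu=0$ and $d\ge 9$. By
the same method, Holmes \cite[Theorem 1.1]{H09} proved for all $\mu$ that the
speed is continuous when $d\ge 6$ and strictly increasing in $\beta$ when
$d\ge 12$; see \cite{H12} for random cookie environments. These proofs
differentiate the expansion term by term, bound three families of diagrams,
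and insert numerical values of Green's functions. Pham \cite{P15} treated
excited random walk and related models by cut times and Girsanov's transform.
That approach needs moment bounds for cut times, and covers all $\beta$ only
above an unspecified dimension.

Here we drive two walks, with parameters $\beta<\beta'$, by the same random
variables. We measure their disagreement by a single number $q\in[0,1]$, and a
union bound gives $q\le a_d(\frac{\beta'-\beta}{2}+q)$ with $a_d$ of order
$1/d$. This inequality takes the place of the expansion and its derivative.

Several ingredients are borrowed. The use of cut times for the law of large
numbers is due to Bolthausen, Sznitman and Zeitouni \cite{BSZ03}, and we
obtain cut times by the classical last-intersection argument (see
\cite[Chapter 3]{L91}). The reduction to the probability of standing at a new
site is noted in \cite{HH10}. Coupling two biases through common uniform
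variables is familiar from work on trees \cite{BFS14,CHK17}, where the effect
of a disagreement is controlled by regeneration times. Finally, $a_d$ is the
constant of that name in \cite{HH10,H09}, and iterating our inequality would
produce chains of loops like the diagrams there.

\subsection{Main results and organisation}
\label{sec-results}
Fix $\beta,\mu\in[0,1]$. Let $\zeta_n$ and $U_n$, $n\in\Z$, be mutually
independent. Each $U_n$ is uniform on $(-1,1)$, and each $\zeta_n\in\Z^{d-1}$
equals $0$ with probability $1/d$ and each of the $2(d-1)$ unit vectors with
probability $1/(2d)$. Define $(Z_n)_{n\in\Z}$ by $Z_0=0$ and
$Z_{n+1}-Z_n=\zeta_n$. For $n\ge0$, define
$\omega_n=(X_n,Z_n)\in\Z\times\Z^{d-1}$ recursively by $X_0=0$ and
$X_{n+1}=X_n+\xi_n$, where
\begin{equation}
\label{e:def}
\xi_n=\begin{cases}
+1&\text{if }\zeta_n=0,\ U_n<b_n,\\
-1&\text{if }\zeta_n=0,\ U_n\ge b_n,\\
0&\text{if }\zeta_n\ne0,
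\end{cases}
\qquad
b_n=\begin{cases}\beta&\text{on }F_n,\\ -\mu&\text{on }F_n^c,\end{cases}
\end{equation}
and $F_n=\{\omega_n\notin\{\omega_0,\dots,\omega_{n-1}\}\}$ is the event that
the current site is new. Given its past, $\omega$ steps by $\pm e_1$ with
probability $(1\pm b_n)/(2d)$ and in each other direction with probability
$1/(2d)$, so it is the ERWD of \cite{H09}. Note that $Z$ does not depend on
$\beta$ or $\mu$. The speed is
\begin{equation}
\label{e:speed}
v_1(d,\beta,\mu)=\lim_{n\to\infty}\frac{X_n}{n}.
\end{equation}

The following result contains \cite[Theorem 1.1]{H09}.

\begin{THM}[Monotonicity of the speed]
\label{thm:main}
For $d\ge6$ the limit \eqref{e:speed} exists almost surely, is deterministic,
and is continuous in $(\beta,\mu)\in[0,1]^2$. For $d\ge9$, $\mu\in[0,1]$ and
$0\le\beta<\beta'\le1$,
\[
v_1(d,\beta',\mu)-v_1(d,\beta,\mu)\ge\frac{\beta'-\beta}{15d}.
\]
\end{THM}

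We bound difference quotients directly, so we neither need nor reprove the
differentiability in $\beta$ that \cite{H09} obtains along the way.

The proof of Theorem \ref{thm:main} uses only textbook facts. The next two
results, which are not needed for it, also use the numerical bound
\eqref{e:HS} of Hara and Slade, on which the proof of continuity in \cite{H09}
relies.

\begin{PRP}
\label{prp:six}
For every $d\ge6$ and $\mu\in[0,1]$, the speed is strictly increasing in
$\beta\in[0,1]$.
\end{PRP}

\begin{COR}
\label{cor:zero}
For every $d\ge6$ and $\mu\in[0,1]$, the function
$\beta\mapsto v_1(d,\beta,\mu)$ has exactly one zero in $[0,1]$.
\end{COR}

Both statements were conjectured in \cite{H09}. To our knowledge, monotonicity
on all of $[0,1]$ for $d=6,7,8$ is new even when $\mu=0$.

Section \ref{sec:green} bounds two sums for the walk $Z$. Section
\ref{sec:formula} gives a formula for the speed, and with it existence and
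continuity. Section \ref{sec:compare} contains the coupling estimate, from
which Theorem \ref{thm:main} follows in Section \ref{sec:main}. The two
supplementary results are proved in Section \ref{sec:six}.

\section{Green's function bounds}
\label{sec:green}
Let $p_m(x)=\mP(Z_m=x)=p_m(-x)$. Let $\theta$ be uniform on
$[-\pi,\pi]^{d-1}$, and set
\[
S=\sum_{i=1}^{d-1}(1-\cos\theta_i),\qquad
G=d\,\mE[S^{-1}],\qquad B=d^2\,\mE[S^{-2}].
\]
The constant $a_d$ of the introduction is $B/d$.

\begin{LEM}
\label{lem:green}
For $d\ge6$ and $x\in\Z^{d-1}$,
\[
\sum_{m\ge0}p_m(x)\le G\le\frac{d}{d-3},\qquad
\sum_{m\ge0}(m+1)p_m(x)\le B\le\frac{d^2}{(d-3)(d-5)}.
\]
\end{LEM}

\begin{proof}
The characteristic function of $\zeta_0$ at $\theta$ is $\phi=1-S/d$. For
$0<t<1$ we have $1-t\phi\ge tS/d$, so for $r=1,2$ Fourier inversion gives
\[
\sum_{m\ge0}(m+1)^{r-1}t^mp_m(x)
=\mE\Big[\frac{\cos(\theta\cdot x)}{(1-t\phi)^{r}}\Big]
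\le t^{-r}d^r\,\mE[S^{-r}].
\]
Letting $t\uparrow1$ bounds the two sums by $G$ and $B$.

Let $R_1,\dots,R_{d-1}$ be exponential with mean $1$, independent of each
other and of $\theta$. By the polar representation of a planar Gaussian,
$R_i(1-\cos\theta_i)=2R_i\sin^2(\theta_i/2)$ has the law of a squared standard
normal. Thus $W=\sum_iR_i(1-\cos\theta_i)$ is chi-squared with $d-1$ degrees
of freedom. Since $S=\mE[W\mid\theta]$, Jensen's inequality gives
\[
\mE[S^{-1}]\le\mE[W^{-1}]=\frac1{d-3},\qquad
\mE[S^{-2}]\le\mE[W^{-2}]=\frac1{(d-3)(d-5)}.\qedhere
\]
\end{proof}

The comparison of $S$ with $W$ is a probabilistic form of the known Bessel
function inequality $e^{-t}I_0(t)\le(1+2t)^{-1/2}$; see for example
\cite{YC16}.

\section{A formula for the speed}
\label{sec:formula}
Let $d\ge6$. Call $c\in\Z$ a {\em cut time} if $Z_k\ne Z_l$ whenever
$k<c\le l$, and let $\rho$ be the probability that $0$ is a cut time.

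We first check that $\rho>0$. The set of pairs $(k,l)$ with $k\le0\le l$ and
$Z_k=Z_l$ contains $(0,0)$ and has expected size $\sum_m(m+1)p_m(0)\le B$. So
almost surely it contains a pair with $l-k$ maximal, and such a pair satisfies
\[
Z_{k-i}-Z_k\ne Z_{l+j}-Z_l\qquad\text{for all }i\ge1,\ j\ge0.
\]
For fixed $(k,l)$ this event has probability $\rho$ and is independent of
$\{Z_k=Z_l\}$. Summing over $(k,l)$ gives $1\le B\rho$. Hence $\rho>0$, and by
the ergodic theorem the set of cut times is almost surely unbounded in both
directions.

Let $c(n)$ be the last cut time at or before $n$. Run the recursion
\eqref{e:def} starting at time $c(n)$ from $(0,Z_{c(n)})$, with no earlier
sites counted as visited, and let $\bar\xi_n$ be the resulting value of
$\xi_n$.

\begin{PRP}[Existence and continuity]
\label{prp:exists}
For $d\ge6$, almost surely $X_n/n\to\mE[\bar\xi_0]$. This limit is continuous
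in $(\beta,\mu)\in[0,1]^2$.
\end{PRP}

\begin{proof}
The variable $\bar\xi_n$ is a fixed bounded function of the shifted i.i.d.\
sequence $(\zeta_{n+i},U_{n+i})_{i\in\Z}$, so $(\bar\xi_n)$ is stationary and
ergodic. From a cut time $c\ge0$ onwards, $\omega$ never meets a site visited
before $c$, so forgetting those sites changes none of its steps. Therefore
$\xi_n=\bar\xi_n$ once $c(n)\ge0$, which holds for all large $n$. The ergodic
theorem now gives the limit.

Fix $(\beta,\mu)$. The time $c(0)$ does not depend on the parameters, and they
enter $\bar\xi_0$ only through comparisons of the finitely many numbers
$U_{c(0)},\dots,U_0$ with $\beta$ and $-\mu$. Almost surely there are no ties,
and then $\bar\xi_0$ is constant in a neighbourhood of $(\beta,\mu)$.
Continuity at $(\beta,\mu)$ follows by bounded convergence.
\end{proof}

\section{The comparison step}
\label{sec:compare}
Fix $\mu$ and $\beta<\beta'$. Construct $\omega$ with parameters $(\beta,\mu)$
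and $\omega'$ with parameters $(\beta',\mu)$ from the same variables
$\zeta_n,U_n$, and use primes for quantities belonging to $\omega'$. Put
\[
\eps=\mP(\beta\le U_0<\beta')=\frac{\beta'-\beta}{2}.
\]

\begin{PRP}[Coupling estimate]
\label{prp:key}
If $d\ge6$ and $B<d$, then for all $n\ge0$,
\[
\mP(F_n\triangle F_n')\le\frac{\eps B}{d-B}.
\]
\end{PRP}

\begin{proof}
Call a time $j\ge0$ a {\em disagreement} if $\xi_j\ne\xi_j'$. Define
\begin{align*}
D_n&=\{Z_k:\ 0\le k<n\text{ and }[k,n)\text{ contains a disagreement}\},\\
q&=\sup\big\{\mP(Z_n+x\in D_n):\ n\ge0,\ x\in\Z^{d-1}\big\}.
\end{align*}
On $F_n\triangle F_n'$ there is a $k<n$ for which exactly one of
$\omega_k=\omega_n$ and $\omega_k'=\omega_n'$ holds. Then $Z_k=Z_n$, and the
two walks cannot have taken identical steps throughout $[k,n)$. Thus
\begin{equation}
\label{e:incl}
F_n\triangle F_n'\subset\{Z_n\in D_n\},
\end{equation}
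and it suffices to bound $q$. By \eqref{e:def} and \eqref{e:incl}, every
disagreement $j$ satisfies
\begin{equation}
\label{e:cause}
\zeta_j=0,\quad\text{and}\quad
\big(\beta\le U_j<\beta'\ \text{ or }\ Z_j\in D_j\big).
\end{equation}

Fix $x$ and $0\le k\le j<n$. Suppose that $Z_k=Z_n+x$ and that $j$ is the
{\em first} disagreement in $[k,n)$. Then $D_j=D_k$, so by \eqref{e:cause}
both of the following events occur:
\begin{align*}
A&=\{Z_k-Z_n=x,\ \zeta_j=0\},\\
C&=\{\beta\le U_j<\beta'\}\cup\{Z_k+(Z_j-Z_k)\in D_k\}.
\end{align*}
Condition on $(\zeta_i)_{i\ge k}$. These variables determine $A$ and
$Z_j-Z_k$. They are independent of $(U_j,Z_k,D_k)$, because $Z_k$ and $D_k$
are functions of $(\zeta_i,U_i)_{0\le i<k}$. So the conditional probability of
$C$ is at most $\eps+q$, and
\[
\mP(A\cap C)\le(\eps+q)\,\mP(A)=\frac{\eps+q}{d}\,p_{n-k-1}(x).
\]
Summing over the $n-k$ possible values of $j$,
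\begin{equation}
\label{e:onek}
\mP\big(Z_k=Z_n+x,\ [k,n)\text{ contains a disagreement}\big)
\le\frac{\eps+q}{d}\,(n-k)\,p_{n-k-1}(x).
\end{equation}
Now sum over $k$, apply Lemma \ref{lem:green} with $m=n-k-1$, and take the
supremum over $n$ and $x$. This yields
\begin{equation}
\label{e:self}
\boxed{q\le\frac{B}{d}\,(\eps+q).}
\end{equation}
Since $q$ is finite and $B<d$, we conclude that $q\le\eps B/(d-B)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}
Existence and continuity were proved in Proposition \ref{prp:exists}. For
monotonicity, \eqref{e:def} gives
\begin{equation}
\label{e:drift}
d\,\mE[\xi_n]=\mE[b_n]=(\beta+\mu)\mP(F_n)-\mu .
\end{equation}
The current site is certainly new if $Z_n\notin\{Z_0,\dots,Z_{n-1}\}$. By time
reversal and Lemma \ref{lem:green}, for all parameter values,
\begin{equation}
\label{e:fresh}
\mP(F_n)\ge\mP(Z_m\ne0\text{ for all }m\ge1)
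=\Big(\sum_{m\ge0}p_m(0)\Big)^{-1}\ge\frac1G.
\end{equation}
Since $\beta+\mu\le2$, it follows that
\begin{align}
d\,\mE[\xi_n'-\xi_n]
&=(\beta'-\beta)\mP(F_n')+(\beta+\mu)\big(\mP(F_n')-\mP(F_n)\big)\nonumber\\
&\ge\frac{\beta'-\beta}{G}-2\,\mP(F_n\triangle F_n').\label{e:diff}
\end{align}

Let $d\ge9$. The explicit bounds in Lemma \ref{lem:green} decrease with $d$,
so $G\le3/2$ and $B\le27/8$, whence $B/(d-B)\le3/5$. By \eqref{e:diff} and
Proposition \ref{prp:key},
\[
d\,\mE[\xi_n'-\xi_n]\ge(\beta'-\beta)\Big(\frac23-\frac35\Big)
=\frac{\beta'-\beta}{15}\qquad\text{for every }n\ge0.
\]
Average over $0\le n<N$ and let $N\to\infty$. As $\mE[X_N]/N\to v_1$ by
bounded convergence, and likewise for $\omega'$, the theorem follows. \qed

\section{Proofs of Proposition \ref{prp:six} and Corollary \ref{cor:zero}}
\label{sec:six}
Let $g$ be the Green's function of simple random walk on $\Z^5$. We quote from
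\cite{HS92} the rigorous numerical bound
\begin{equation}
\label{e:HS}
(g*g)(0)=\sum_xg(x)^2<\frac{25}{12},
\end{equation}
which is stated in this form in \cite[Section 3]{H09}.

\medskip
\noindent{\em Proof of Proposition \ref{prp:six}.}
At the ten neighbours of the origin, $g$ equals $g(0)-1$. Hence $g(0)<5/4$,
since otherwise the sum in \eqref{e:HS} would be at least $35/16>25/12$. Let
$d\ge6$ and $T=\frac15\sum_{i=1}^5(1-\cos\theta_i)$. The usual Fourier formulas
read $g(0)=\mE[T^{-1}]$ and $(g*g)(0)=\mE[T^{-2}]$. By symmetry
$S/(d-1)=\mE[T\mid S]$, so Jensen's inequality and $d/(d-1)\le6/5$ give
\begin{equation}
\label{e:GB}
G\le\frac65\,g(0)<\frac32,\qquad B\le\frac{36}{25}\,(g*g)(0)<3.
\end{equation}

Neither walk ever stands still, so the time $k$ in the proof of \eqref{e:incl}
satisfies $k\le n-2$. We may therefore bound $\mP(F_n\triangle F_n')$ by
summing \eqref{e:onek} with $x=0$ over $k\le n-2$, which omits the term
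$p_0(0)=1$. Since $\eps+q\le\eps d/(d-B)$ by \eqref{e:self},
\[
\mP(F_n\triangle F_n')\le\frac{B-1}{d}\,(\eps+q)
\le\eps\,\frac{B-1}{d-B}\le\frac{2\eps}{3}.
\]
Now \eqref{e:diff} gives
$d\,\mE[\xi_n'-\xi_n]\ge(\beta'-\beta)(1/G-2/3)>0$, and we average over $n$ as
before. \qed

\medskip
\noindent{\em Proof of Corollary \ref{cor:zero}.}
By \eqref{e:drift}, $v_1(d,0,\mu)\le0$. By \eqref{e:drift}, \eqref{e:fresh}
and \eqref{e:GB}, $d\,v_1(d,1,\mu)\ge\frac23(1+\mu)-\mu\ge\frac13$. Continuity
gives a zero, and Proposition \ref{prp:six} shows that it is unique. \qed

\end{document}
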